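\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\B}{\operatorname{B}}

\title[A short proof of the boundedness of the $\boldsymbol a$-function]
{A short proof of the boundedness of Lusztig's $\boldsymbol a$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Hu that every
positively weighted Coxeter group of finite rank is bounded in the sense of
Lusztig. The proof colors the roots by their residues modulo $2$, and the number
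of colors gives an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The $\boldsymbol a$-function of \cite{Lus85} records how large the degrees of
the structure constants of a Hecke algebra can be in the Kazhdan--Lusztig basis.
Much of the theory of cells in infinite Coxeter groups, including Lusztig's
conjectures P1--P15 and the asymptotic ring, is set up under a boundedness
hypothesis on such degrees; see \cite[Chapters 13--18]{Lus03}. We recall this
hypothesis.

Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty, with length
function $\ell$ and identity $e$. For $s\in S$, write $w<ws$ if
$\ell(w)<\ell(ws)$. Fix a positive weight function $L\colon W\to\mathbb N$. Thus
$L$ is positive on $S$, and $L(ww')=L(w)+L(w')$ whenever
$\ell(ww')=\ell(w)+\ell(w')$. Put
\[
\xi_s:=v^{L(s)}-v^{-L(s)},\qquad L_{\max}:=\max_{s\in S}L(s).
\]
The Hecke algebra has a $\mathbb Z[v^{\pm1}]$-basis $(T_w)_{w\in W}$ with
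$T_e=1$ and
\begin{equation}\label{eq-hecke}
T_wT_s=T_{ws},\qquad T_{ws}T_s=T_w+\xi_sT_{ws}\qquad\text{whenever } w<ws .
\end{equation}
Define $f_{x,y,z}\in\mathbb Z[v^{\pm1}]$ by $T_xT_y=\sum_z f_{x,y,z}T_z$. An
integer $N$ is a \emph{bound} for $(W,S,L)$ if $\deg f_{x,y,z}\le N$ for all
$x,y,z\in W$. Here $\deg$ is the highest exponent of $v$, and $\deg0=-\infty$.
Any bound is also an upper bound for the $\boldsymbol a$-function
\cite[13.5--13.6]{Lus03}.

\begin{Conj}[{\cite[Conjecture 13.4]{Lus03}}]\label{conj}
The largest weight of the longest element of a finite standard parabolic subgroup
is a bound for $(W,S,L)$.
\end{Conj}

This is elementary for finite groups. Other known cases include:
\begin{enumerate}
\item affine Weyl groups, by Lusztig \cite{Lus85} and Bremke \cite{Bre97};
\item right-angled groups with $L=\ell$, by Belolipetsky \cite{Bel04};
\item groups with complete Coxeter graph, by Xi \cite{Xi12} and Shi and Yang
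\cite{SY16};
\item groups of rank $3$, by Zhou \cite{Zho13} and Gao \cite{Gao22}.
\end{enumerate}
Chen and Hu \cite[Theorem 1.3]{CH} proved that some bound exists in every case.
We reprove their theorem in the following explicit form. Let $m_{st}$ be the
order of $st$. Let $R$ be the subring of $\mathbb R$ generated by the algebraic
integers $2\cos(\pi/m_{st})$, where $\pi/\infty:=0$. Since $S$ is finite, $R$ is
a free $\mathbb Z$-module of some finite rank $r$.

\begin{Thm}\label{thm-main}
Every positively weighted Coxeter group $(W,S,L)$ of finite rank has a bound.
Explicitly, $2^{r|S|}L_{\max}$ is a bound.
\end{Thm}

The proof in \cite{CH} attaches a family of pairwise crossing walls to each term
in the expansion of $T_xT_y$. The family is rebuilt at each step by an iterated
exchange, which is analyzed in the Tits cone in \cite[Section 3]{CH} and by means
of the dominance order in \cite[Appendix B]{CH}. Ramsey's theorem then limits its
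size. We instead attach one set of roots $J(w)$ to each $w\in W$ and count the
elements of $J(y)\cap J(z)$. This requires no exchange procedure, Tits cone,
dominance order or Ramsey theory. Like \cite{CH}, we do not prove
Conjecture~\ref{conj}.

\subsection{Reduction of Theorem~\ref{thm-main}}

Let $\Phi$ be the root system of $W$ and $\B$ the invariant bilinear form; see
Section~\ref{sec-prelim}.

\begin{Def}
A \emph{coloring} is an equivalence relation $\sim$ on $\Phi$, whose classes are
called \emph{colors}, such that for all $\alpha,\beta\in\Phi$ and $w\in W$:
\begin{enumerate}
\item[(C1)] $\alpha\sim-\alpha$, and $\alpha\sim\beta$ implies
$w\alpha\sim w\beta$;
\item[(C2)] $\alpha\sim\beta$ implies $|\B(\alpha,\beta)|\ge1$.
\end{enumerate}
\end{Def}

Geometrically, (C2) says that walls of the same color do not cross.
Theorem~\ref{thm-main} is an immediate consequence of the next two statements.

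\begin{Thm}\label{thm-bound}
If there is a coloring with $k<\infty$ colors, then $kL_{\max}$ is a bound for
$(W,S,L)$.
\end{Thm}

\begin{Thm}\label{thm-color}
There is a coloring with at most $2^{r|S|}$ colors.
\end{Thm}

Both statements have precursors. The closest to Theorem~\ref{thm-bound} is
Guilhot's estimate for affine Weyl groups \cite[Theorem 2.4]{Gui08}, which counts
directions of hyperplanes and uses the nearest hyperplane in each direction. Our
colors and isolated roots extend these two notions to all Coxeter groups. The
induction on $y$ with common inversions of $y$ and $z$ appears in
\cite[Appendix B]{CH}, where it is largely credited to a referee. The recursion
for $J(w)$ resembles the automaton of Brink and Howlett \cite{BH93}.

Finite invariant partitions of the walls into non-crossing families are known to
exist by Selberg's lemma. Dranishnikov and Januszkiewicz \cite{DJ99} used them to
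embed $W$ in a product of trees; see also \cite[Section 3]{Lec10}. Our proof of
Theorem~\ref{thm-color} is a direct construction, in the spirit of Minkowski's
lemma on congruence subgroups.

\subsection{Outline of the paper}

Section~\ref{sec-prelim} contains standard facts on roots and a criterion for
bounding degrees. Theorems~\ref{thm-bound} and~\ref{thm-color} are proved in
Sections~\ref{sec-bound} and~\ref{sec-color}, which completes the proof of
Theorem~\ref{thm-main}. Section~\ref{sec-special} discusses special cases. The
appendix is not needed for Theorem~\ref{thm-main}. It shows that the non-explicit
constant of \cite{CH} can also be recovered quickly.

\section{Preliminaries}\label{sec-prelim}

\subsection{Roots and inversion sets}

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric
bilinear form $\B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The group $W$ acts on
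$V$, preserving $\B$, by $s\lambda=\lambda-2\B(\lambda,\alpha_s)\alpha_s$. The
set of roots is $\Phi:=\{w\alpha_s\mid w\in W,\ s\in S\}$. We use the following
facts from \cite[5.3--5.7]{Hum90}.
\begin{enumerate}
\item[(R1)] Each root $\alpha$ has $\B(\alpha,\alpha)=1$, and the reflection
$\sigma_\alpha\colon\lambda\mapsto\lambda-2\B(\lambda,\alpha)\alpha$ is induced
by an element of $W$.
\item[(R2)] The coordinates of a root $\alpha$ are all nonnegative (written
$\alpha>0$ or $\alpha\in\Phi^+$) or all nonpositive (written $\alpha<0$). Each
$s\in S$ permutes $\Phi^+\setminus\{\alpha_s\}$.
\item[(R3)] The set $\Inv(w):=\{\alpha\in\Phi^+\mid w\alpha<0\}$ is finite, and
$w<ws$ if and only if $w\alpha_s>0$.
\end{enumerate}
The next lemma is also standard \cite[Proposition 4.5.4]{BB05}, but we include a
proof.

\begin{Lem}\label{lem-two}
Let $\alpha,\beta\in\Phi$ and $b=\B(\alpha,\beta)$.
\begin{enumerate}
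\item If $\alpha,\beta\in\Inv(w)$ for some $w\in W$, then $b>-1$.
\item If $|b|<1$, then $b=\cos\theta$ with $\theta\in\mathbb Q\pi$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose $b\le-1$. Then $\alpha$ and $\beta$ are linearly independent. All
roots $\gamma=p\alpha+q\beta$ with $p,q\ge0$ lie in the finite set $\Inv(w)$.
Choose one with $p+q$ maximal, say with $p\ge q$. From
$1=\B(\gamma,\gamma)\le(p-q)^2$ we get $p>q$, so $bp+q<0$. The root
$\sigma_\beta\gamma=\gamma-2(bp+q)\beta$ now contradicts maximality.

(2) Write $b=\cos\theta$. The span $P$ of $\alpha$ and $\beta$ is a Euclidean
plane, which $\sigma_\alpha\sigma_\beta$ rotates through $\pm2\theta$. If
$\theta\notin\mathbb Q\pi$, the roots are dense in the unit circle of $P$. But
$P$ contains a unit vector whose coordinates sum to $0$. A root close to it has
coordinates of both signs, contradicting (R2).
\end{proof}

\subsection{A degree criterion}

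\begin{Lem}\label{lem-crit}
Let $d\colon W\times W\to\mathbb N$ be a function such that, whenever $s\in S$,
$y<ys$ and $z<zs$,
\begin{equation}\label{eq-d}
d(y,zs)\le d(ys,z),\qquad d(y,z)\le d(ys,zs),\qquad d(y,zs)+1\le d(ys,zs).
\end{equation}
Then $\deg f_{x,y,z}\le d(y,z)L_{\max}$ for all $x,y,z\in W$.
\end{Lem}

\begin{proof}
We use induction on $\ell(y)$. For $y=e$ we have $f_{x,e,z}\in\{0,1\}$. If
$y<ys$, then expanding $T_xT_{ys}=(T_xT_y)T_s$ by \eqref{eq-hecke} gives, for
every $z$ with $z<zs$,
\[
f_{x,ys,z}=f_{x,y,zs},\qquad f_{x,ys,zs}=f_{x,y,z}+\xi_sf_{x,y,zs}.
\]
As $\deg\xi_s\le L_{\max}$, the claim for $ys$ follows from the claim for $y$ and
\eqref{eq-d}.
\end{proof}

\section{Proof of Theorem~\ref{thm-bound}}\label{sec-bound}

Fix a coloring with $k$ colors.

\subsection{Isolated roots}

\begin{Def}
A positive root $\alpha$ is \emph{isolated} if, for some $u\in W$, it is the only
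root of its color in $\Inv(u)$. We call $u$ a \emph{witness} for $\alpha$. Let
$J(w)$ be the set of isolated roots in $\Inv(w)$.
\end{Def}

\begin{Lem}\label{lem-one}
The set $J(w)$ contains at most one root of each color.
\end{Lem}

\begin{proof}
Suppose that $\alpha\sim\beta$ are distinct elements of $J(w)$, with witnesses
$u$ and $u'$ respectively. Then $u\alpha<0<u\beta$ and $u'\beta<0<u'\alpha$, so
$-u\alpha$ and $u\beta$ both lie in $\Inv(u'u^{-1})$. Applying
Lemma~\ref{lem-two}(1) to this pair gives $\B(\alpha,\beta)<1$, and applying it
to $\alpha,\beta\in\Inv(w)$ gives $\B(\alpha,\beta)>-1$. This contradicts (C2).
\end{proof}

For $s\in S$, let $\Sigma_s$ be the set of isolated roots whose color differs
from that of $\alpha_s$. Put $J_s(w):=J(w)\cap\Sigma_s$.

\begin{Lem}\label{lem-rec}
We have $s\Sigma_s=\Sigma_s$. If $w<ws$, then
$J(ws)=\{\alpha_s\}\sqcup sJ_s(w)$.
\end{Lem}

\begin{proof}
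By (C1) and (R2), $s$ permutes the set
$\Psi:=\{\alpha\in\Phi^+\mid\alpha\not\sim\alpha_s\}$ and respects $\sim$.
Moreover, $\Inv(us)\cap\Psi=s(\Inv(u)\cap\Psi)$ for all $u\in W$. So if $u$ is a
witness for $\alpha\in\Psi$, then $us$ is a witness for $s\alpha$. This gives
$s\Sigma_s=\Sigma_s$ and $J_s(ws)=sJ_s(w)$. Finally, $\alpha_s$ is isolated, with
witness $s$, and lies in $\Inv(ws)$. By Lemma~\ref{lem-one}, it is the only root
of its color in $J(ws)$.
\end{proof}

\subsection{Counting common isolated roots}

Define
\[
d(y,z):=|J(y)\cap J(z)|.
\]
Lemma~\ref{lem-one} gives $d(y,z)\le k$. By Lemma~\ref{lem-crit},
Theorem~\ref{thm-bound} therefore follows from the next proposition.

\begin{Prop}
The function $d$ satisfies \eqref{eq-d}.
\end{Prop}

\begin{proof}
Let $y<ys$ and $z<zs$, and put $Y=J_s(y)$ and $Z=J_s(z)$. Neither $J(y)$ nor
$J(z)$ contains $\alpha_s$, so Lemmas~\ref{lem-one} and~\ref{lem-rec} give
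\[
d(y,zs)=|Y\cap sZ|=|sY\cap Z|=d(ys,z),\qquad
d(y,z)\le|Y\cap Z|+1=d(ys,zs).
\]
It remains to show that $|Y\cap sZ|\le|Y\cap Z|$.

Let $O=\{\alpha,s\alpha\}$ be an orbit of $s$ in $\Sigma_s$, labeled so that
$s\alpha=\alpha+c\alpha_s$ with $c\ge0$. Since $y\alpha_s>0$, the inequality
$ys\alpha<0$ implies $y\alpha<0$. Thus $Y\cap O$ is $\varnothing$, $\{\alpha\}$
or $O$. The same holds for $Z\cap O$, so one of these two sets contains the
other. As $|sZ\cap O|=|Z\cap O|$, we obtain
\[
|Y\cap sZ\cap O|\le\min\bigl(|Y\cap O|,\,|Z\cap O|\bigr)=|Y\cap Z\cap O|.
\]
Summing over the orbits completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-color}}\label{sec-color}

Let $\Lambda:=\bigoplus_{s\in S}R\alpha_s$. Since $2\B(\alpha_s,\alpha_t)\in R$,
the group $W$ preserves $\Lambda$, and hence $\Phi\subset\Lambda$. Since also
$\B(\alpha_s,\alpha_s)=1$, we have $\B(\mu,\mu)\in R$ for every $\mu\in\Lambda$.
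Define
\[
\alpha\sim\beta\quad\Longleftrightarrow\quad\alpha-\beta\in2\Lambda .
\]
There are at most $|\Lambda/2\Lambda|=2^{r|S|}$ classes, and (C1) is clear.

To prove (C2), let $\alpha-\beta=2\mu$ with $\mu\in\Lambda$, and suppose that
$b:=\B(\alpha,\beta)$ satisfies $|b|<1$. By Lemma~\ref{lem-two}(2),
$2b=\zeta+\zeta^{-1}$ for a root of unity $\zeta\ne\pm1$. Hence
\[
\B(\mu,\mu)=\frac{2-2b}{4}=\frac{2-\zeta-\zeta^{-1}}{4}.
\]
This number lies in $R$, so it is an algebraic integer. Each of its Galois
conjugates is given by the same formula for a root of unity other than $\pm1$,
and so lies in the open interval $(0,1)$. The product of the conjugates is then a
rational integer in $(0,1)$, which is impossible. This proves
Theorem~\ref{thm-color}, and with it Theorem~\ref{thm-main}. \qed

\section{Special cases}\label{sec-special}

In this section $L=\ell$.

\subsection{Finite and affine types}

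If $W$ is finite, the pairs $\{\alpha,-\alpha\}$ form a coloring with $|\Phi^+|$
colors. If $W$ is an irreducible affine Weyl group, put $\alpha\sim\beta$ when
$\alpha-\beta$ or $\alpha+\beta$ lies in the radical of $\B$. The colors are then
the directions of the affine reflecting hyperplanes, so there is one for each
positive root of the finite Weyl group. In both cases Theorem~\ref{thm-bound}
gives the bound of Conjecture~\ref{conj}.

\subsection{Groups with labels $2$, $3$ and $\infty$}

If $m_{st}\in\{2,3,\infty\}$ for all $s\ne t$, then $R=\mathbb Z$. Hence the
$\boldsymbol a$-function is at most $2^{|S|}$.

\appendix

\section{The constant of Chen and Hu}

Call $Q\subset\Phi^+$ \emph{$2$-spherical} if $|\B(\alpha,\beta)|<1$ for all
distinct $\alpha,\beta\in Q$, and let $N'(W)$ be the largest size of such a set.
By (C2), the roots in $Q$ have distinct colors. Thus $N'(W)\le2^{r|S|}$, which
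replaces the use of Ramsey's theorem in \cite[Section 4]{CH}.

The bound obtained in \cite{CH} is $N'(W)L_{\max}$. It follows from
Lemma~\ref{lem-crit} and the proposition below. The proposition is essentially
\cite[Theorem B.1]{CH}, but here the exchange is made in a single step.

We use the dominance order on $\Phi^+$, in which $\alpha\preceq\beta$ means that
every inversion set containing $\beta$ contains $\alpha$. It is a partial order,
and $\alpha,\beta$ are comparable if and only if $\B(\alpha,\beta)\ge1$
\cite[Section 2]{BH93}.

\begin{Prop}
Let $d'(y,z)$ be the largest size of a $2$-spherical subset of
$\Inv(y)\cap\Inv(z)$. Then $d'$ satisfies \eqref{eq-d}.
\end{Prop}

\begin{proof}
Let $y<ys$ and $z<zs$. The first two inequalities follow by applying $s$ to a
$2$-spherical set. For the third, let $Q\subset\Inv(y)\cap\Inv(zs)$ be
$2$-spherical. For $\gamma\in Q$ we have $\gamma,\alpha_s\in\Inv(zs)$ and
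$s\gamma,\alpha_s\in\Inv(ys)$. Hence $|\B(\gamma,\alpha_s)|<1$ by
Lemma~\ref{lem-two}(1).

Put $Q_+=\{\gamma\in Q\mid\B(\gamma,\alpha_s)\ge0\}$ and $Q_-=Q\setminus Q_+$.
Since $y\alpha_s>0$ and $z\alpha_s>0$, the formula for $s\gamma$ shows that
$Q_+\subset\Inv(ys)$ and $Q_-\subset\Inv(z)$. Define
\[
F:=\{\alpha\in Q_+\mid\alpha\prec s\beta\text{ for some }\beta\in Q_-\}
\cup\{\beta\in Q_-\mid s\beta\preceq\alpha\text{ for no }\alpha\in Q_+\}.
\]
Because $sQ_-\subset\Inv(z)$ and $Q_+\subset\Inv(y)$, the definition of
$\preceq$ gives $F\subset\Inv(z)$ and $Q\setminus F\subset\Inv(ys)$. Therefore
\[
Q':=(Q\setminus F)\cup sF\cup\{\alpha_s\}\subset\Inv(ys)\cap\Inv(zs).
\]
We claim that $\B(\gamma,s\delta)<1$ for $\gamma\in Q\setminus F$ and
$\delta\in F$. With Lemma~\ref{lem-two}(1), this shows that $Q'$ is $2$-spherical
of size $|Q|+1$, as required.

If $\gamma$ and $\delta$ both lie in $Q_+$ or both lie in $Q_-$, then
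\[
\B(\gamma,s\delta)=\B(\gamma,\delta)-2\B(\gamma,\alpha_s)\B(\delta,\alpha_s)<1 .
\]
Otherwise $\{\gamma,\delta\}=\{\alpha,\beta\}$ with $\alpha\in Q_+$ and
$\beta\in Q_-$. If the claim fails, then $\alpha$ and $s\beta$ are comparable.
Note that $Q_+$ and $sQ_-$ are antichains. So $s\beta\preceq\alpha$ forces
$\alpha,\beta\notin F$, while $\alpha\prec s\beta$ forces $\alpha,\beta\in F$.
Both are impossible, since exactly one of $\alpha,\beta$ lies in $F$.
\end{proof}

\end{document}
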